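# Reconstructing a locally compact groupoid from a semigroup of open sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a topological groupoid with Hausdorff unit space may be reconstructed from the multiplication of any basis of compact open sets that contains the empty set and is closed under products. The groupoid need not be étale, Hausdorff or second countable, and the basic sets need not be slices. We also show that every second countable, locally compact, Hausdorff groupoid with open range map is determined by the abstract semigroup of its open subsets.

## 1. Introduction

Two subsets $A$ and $B$ of a groupoid $G$ may be multiplied by forming the set $AB$ of all defined products $ab$, with $a\in A$ and $b\in B$. Suppose that $G$ is étale and has totally disconnected unit space. Its compact open *slices*, the compact open sets on which the range and domain maps are injective, then form an inverse semigroup. Exel [4, Theorem 4.8] proved that, when $G$ is second countable, it can be rebuilt from any inverse subsemigroup that is a basis for its topology.

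A groupoid that is not étale may have no nonempty open slices at all. Nevertheless, as long as its range map is open, its open subsets form a semigroup $\Omega(G)$. This suggests the following.

**1.1. Question.** Is a groupoid, not assumed étale, determined by the multiplication table of its open sets, or of a basis of them?

In the étale case much is known. Countability is dispensed with in the dualities of Lawson and Lenz [8], and total disconnectedness in those of Resende [13] and of Bice and Starling [1]. These rest on semigroups of slices, in which inclusion and inversion can be expressed through multiplication.

Beyond the étale case, the closest results known to us take inclusion as part of the data. Protin and Resende [12] recover an open groupoid from $\Omega(G)$ together with its order and involution. Melnikov and Nies [11], following an idea of Kechris, Nies and Tent [7], recover a totally disconnected locally compact group from its compact open cosets together with their intersections. From multiplication alone there is Shafer's observation [14] that a discrete group is the group of units of its power semigroup; see [9] for recent work in that direction. This argument is unavailable for nondiscrete groups, where $\Omega(G)$ has no identity.

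We give two answers to (1.1).

- **Theorem (3.7).** A $T_0$ groupoid with Hausdorff unit space is determined by any semigroup of compact open sets that contains $\emptyset$ and is a basis. This removes from Exel's reconstruction theorem the assumptions that $G$ be étale, that it be second countable, that the basic sets be slices, and that they form an inverse semigroup.
- **Theorem (6.3).** A second countable, locally compact, Hausdorff groupoid with open range map is determined by the semigroup $\Omega(G)$. This covers all Hausdorff Lie groupoids, viewed as topological groupoids, and all second countable locally compact groups.

The first result fails without compactness of the basic sets (7.2), so the second cannot be extended to arbitrary bases.

One cannot simply recover the order and quote the earlier work, because inclusion is in general *not* determined by multiplication (7.1). For the first theorem we pass to the fibers over pairs of units and recover inclusion between cosets only. For the second we show that an isomorphism of semigroups sends small sets to small sets, with separate arguments at isolated and non-isolated units.

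Three of our tools adapt older ideas. The recovery of a space from regular open sets and their contact goes back to Shirota [15] and de Vries [3]. The sets $\operatorname{Fit}(A,F)$ of Section 5 are the erosions of mathematical morphology [10]. The splicing in Section 6 resembles a standard device from the automatic continuity of separating maps [6].

Since the groupoid is recovered, so are its Haar systems and the associated C\*-algebras. We do not, however, extend the universal property of $C^*(G)$ proved in [4], and we do not know whether the second theorem holds for non-Hausdorff groupoids.

## 2. Preliminaries

Throughout, $G$ and $H$ are topological groupoids with unit spaces $X$ and $Y$, range map $r$ and domain map $d$. We always assume that $G$ and $H$ are $T_0$ and that $X$ and $Y$ are Hausdorff. Compact sets are not required to be Hausdorff.

For $x,y\in X$ and $A\subseteq G$ we write
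$$G^x=r^{-1}(x),\qquad G_y=d^{-1}(y),\qquad A[x,y]=A\cap G^x\cap G_y .$$
The group $G[y,y]$ is $T_0$, hence Hausdorff. Each closed set $G[x,y]$ is either empty or homeomorphic to it. In particular the points of $G$ are closed.

If $U,V\subseteq X$, then $UAV$ consists of the elements of $A$ with range in $U$ and domain in $V$. Notice that $AG=r(A)G$, and that $AB=\emptyset$ exactly when $d(A)\cap r(B)=\emptyset$.

The map $r$, or equivalently $d$, is open if and only if products of open sets are open. In one direction, $r(A)=AA^{-1}\cap X$. In the other, the homeomorphism $(a,b)\mapsto(ab,b)$ turns multiplication into the first projection of $\{(c,b):d(c)=d(b)\}$, which is open when $d$ is.

We use three classical facts about Hausdorff groups [5].

- A nonempty compact subsemigroup is a subgroup.
- A first countable group has a compatible left invariant metric (Birkhoff–Kakutani).
- In a totally disconnected locally compact group, every neighborhood of the identity contains a compact open subgroup (van Dantzig).

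**2.1. Lemma.** *Let $\mathcal B$ and $\mathcal B'$ be bases for two Hausdorff spaces, each consisting of nonempty compact open sets. Then every order isomorphism $\mathcal B\to\mathcal B'$ is induced by a homeomorphism.*

*Proof.* A downward directed subfamily of $\mathcal B$ has a common point $z$, so it lies in $\xi_z=\{B\in\mathcal B:z\in B\}$. Each $\xi_z$ is directed, and none is contained in another. Thus the $\xi_z$ are precisely the maximal directed families. An order isomorphism therefore induces a bijection of points, which carries each basic set onto its image. $\square$

## 3. Totally disconnected groupoids

**3.1. Definition.** An *ample basis* for $G$ is a basis $\mathcal S$ of compact open sets that contains $\emptyset$ and is closed under products. A *coset* is a subset $A\subseteq G$ with $AA^{-1}A=A$.

If $r$ is open and the compact open sets form a basis, then they form an ample basis. Conversely, the existence of an ample basis forces $r$ to be open. Every slice is a coset. The nonempty cosets contained in $G[x,y]$ are the sets $\gamma K$, where $\gamma\in G[x,y]$ and $K$ is a subgroup of $G[y,y]$.

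For this section we fix ample bases $\mathcal S$ for $G$ and $\mathcal T$ for $H$, and a semigroup isomorphism $\Phi:\mathcal S\to\mathcal T$. Since $\emptyset$ is the zero of both, $\Phi(\emptyset)=\emptyset$.

**3.2. Lemma.** *Let $A\subseteq G$ be compact and open.*

(i) *If $O$ is open and $A[x,y]\subseteq O$, then $UAV\subseteq O$ for some neighborhoods $U$ of $x$ and $V$ of $y$ in $X$.*

(ii) *There is an open set $W\supseteq X$ such that $CA=r(C)A$ and $AD=A\,d(D)$ for all $C,D\subseteq W$.*

*Proof.* (i) The image of $A\setminus O$ under $(r,d)$ is compact, hence closed in $X\times X$, and it misses $(x,y)$.

(ii) The pairs $(a,w)\in A\times G$ with $d(a)=r(w)$ and $aw\notin A$ form a closed set. Since $A$ is compact, its projection to $G$ is closed, and this projection misses $X$. Arguing likewise on the other side, we find an open set $W=W^{-1}\supseteq X$ with $AW\subseteq A$ and $WA\subseteq A$.

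Let $D\subseteq W$. Clearly $AD\subseteq A\,d(D)$. If $a\in A$, $w\in D$ and $d(a)=d(w)$, then $a=(aw^{-1})w\in AD$. The other equality is symmetric. $\square$

**3.3. Proposition.** *There is a homeomorphism $h:X\to Y$ such that $r(\Phi(A))=h(r(A))$ and $d(\Phi(A))=h(d(A))$ for all $A\in\mathcal S$.*

*Proof.* The sets $r(A)$ form a basis of compact open sets for $X$, and so do the sets $d(A)$. Hence $r(A)\subseteq r(B)$ if and only if $CA=\emptyset$ for every $C\in\mathcal S$ with $CB=\emptyset$. So $r(A)\mapsto r(\Phi(A))$ is a well defined order isomorphism, and (2.1) provides $h$. Finally, $x\in d(A)$ if and only if $AB\ne\emptyset$ for every $B\in\mathcal S$ with $x\in r(B)$. $\square$

Let $\mathcal P$ be the collection of all nonempty sets $A[x,y]$, with $A\in\mathcal S$ and $x,y\in X$. Define $\mathcal Q$ similarly from $\mathcal T$. The members of $\mathcal P$ lying in $G[x,y]$ form a basis of compact open sets for that space.

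**3.4. Proposition.** *The formula*
$$\Psi\big(A[x,y]\big)=\Phi(A)[h(x),h(y)]$$
*defines a bijection $\Psi:\mathcal P\to\mathcal Q$. If $P\subseteq G[x,y]$ and $Q\subseteq G[y,z]$ lie in $\mathcal P$, then $PQ\in\mathcal P$ and $\Psi(PQ)=\Psi(P)\Psi(Q)$.*

*Proof.* We claim that $A[x,y]=B[x,y]$ if and only if there are neighborhoods $U$ of $x$ and $V$ of $y$ such that
$$CAD=CBD\quad\text{for all }C,D\in\mathcal S\text{ with }d(C)\subseteq U,\ r(D)\subseteq V. \tag{3.4.1}$$
If the fibers agree, (3.2.i) gives $U$ and $V$ with $UAV=UBV$, whence (3.4.1). Conversely, apply (3.4.1) to basic neighborhoods $C$ of $x$ and $D$ of $y$ so small that (3.2.ii) holds for both $A$ and $B$. This gives $r(C)A\,d(D)=r(C)B\,d(D)$, so the fibers agree.

By (3.3), condition (3.4.1) is preserved by $\Phi$ and $\Phi^{-1}$. Taking $B=\emptyset$ shows that empty fibers correspond to empty fibers. Thus $\Psi$ is a well defined bijection.

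Now let $P=A[x,y]$ and $Q=B[y,z]$. The set $PQ$ is open in $G[x,z]$. So the composable pairs $(a,b)\in A\times B$ with $ab\in G[x,z]\setminus PQ$ form a compact set, on which $d(a)\neq y$. Consequently
$$(AVB)[x,z]=PQ$$
for all sufficiently small neighborhoods $V$ of $y$. The analogous statement holds in $H$.

By (3.2.ii) we may choose $V=d(D)$, small enough for both statements, with $D\in\mathcal S$ and $AV=AD\in\mathcal S$. Comparing fibers by means of the first part of the proof, we get $\Phi(AV)=\Phi(A)h(V)$. Hence $PQ\in\mathcal P$, and
$$\Psi(PQ)=\big(\Phi(A)h(V)\Phi(B)\big)[h(x),h(z)]=\Psi(P)\Psi(Q).\qquad\square$$

**3.5. Proposition.** *The cosets in $\mathcal P$ that lie in $G[x,y]$ form a basis for $G[x,y]$. Moreover there is an algebraic isomorphism $\varphi:G\to H$ such that $\varphi(P)=\Psi(P)$ for every coset $P\in\mathcal P$.*

*Proof.* Let $O$ be a neighborhood of $\gamma$ in $G[x,y]$. Choose a compact open subgroup $L\subseteq G[y,y]$ with $\gamma L\subseteq O$, and then $Q\in\mathcal P$ with $y\in Q\subseteq L$. The open semigroup $K=\bigcup_nQ^n$ is dense in the compact group $\overline K$. For $g\in\overline K$, the open set $gK^{-1}$ therefore meets $K$, so $g\in KK\subseteq K$. Thus $K$ is a compact open subgroup, and by compactness $K=Q^n\in\mathcal P$ for some $n$. Picking $P\in\mathcal P$ with $\gamma\in P\subseteq\gamma K$, we get $\gamma K=PK\in\mathcal P$. This proves the first assertion.

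The idempotents of $\mathcal P$ are nonempty compact semigroups, hence subgroups. We next observe that a member $P\subseteq G[x,y]$ of $\mathcal P$ is a coset if and only if $PQP=P$ for some $Q\in\mathcal P$.

- Given such a $Q$, the set $K=QP$ is a subgroup with $PK=P$, and $P\subseteq q^{-1}K$ for any $q\in Q$. So $P$ is a coset.
- If $P=\gamma K$, any $Q\in\mathcal P$ contained in $K\gamma^{-1}$ will do. Moreover $K=QP\in\mathcal P$.

It follows that, for cosets $P,P'\in\mathcal P$, one has $P\subseteq P'$ if and only if $P'=PK$ for some idempotent $K\in\mathcal P$.

So $\Psi$ restricts to an order isomorphism between the cosets of $\mathcal P$ in $G[x,y]$ and those of $\mathcal Q$ in $H[h(x),h(y)]$. By (2.1) this is induced by a homeomorphism. Together these homeomorphisms form a bijection $\varphi:G\to H$.

Let $\gamma,\delta$ be composable, and let $R=\gamma\delta K$ be any coset in $\mathcal P$ containing $\gamma\delta$. Choose cosets $P\ni\gamma$ and $Q\ni\delta$ in $\mathcal P$ with $PQ\subseteq R$. Then $PQK=R$, and since $\Psi(K)$ is a subgroup,
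$$\varphi(\gamma)\varphi(\delta)\in\Psi(P)\Psi(Q)\Psi(K)=\Psi(R)=\varphi(R).$$
As $R$ is arbitrary, $\varphi(\gamma)\varphi(\delta)=\varphi(\gamma\delta)$. $\square$

**3.6. Lemma.** *The cosets belonging to $\mathcal S$ form a basis for $G$.*

*Proof.* Let $O$ be an open neighborhood of $\gamma\in G[x,y]$. By (3.5) there is $A\in\mathcal S$ such that $A[x,y]$ is a coset with $\gamma\in A[x,y]\subseteq O$.

The triples $(a,b,c)\in A^3$ for which $ab^{-1}c$ is defined and lies outside $A$ form a compact set, disjoint from $A[x,y]^3$. As in (3.2.i), there are neighborhoods $U$ of $x$ and $V$ of $y$ such that this set is disjoint from $(UAV)^3$ and $UAV\subseteq O$. By (3.2.ii), for small basic neighborhoods $C$ of $x$ and $D$ of $y$ we have
$$\gamma\in A':=CAD=r(C)A\,d(D)\subseteq UAV.$$
Every element of $A'A'^{-1}A'$ lies in $A$, with range in $r(C)$ and domain in $d(D)$. So $A'$ is a coset. $\square$

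We can now prove our first main result.

**3.7. Theorem.** *Let $G$ and $H$ be $T_0$ topological groupoids with Hausdorff unit spaces, and let $\mathcal S$ and $\mathcal T$ be ample bases for them. For every semigroup isomorphism $\Phi:\mathcal S\to\mathcal T$ there is a unique isomorphism of topological groupoids $\varphi:G\to H$ such that $\varphi(A)=\Phi(A)$ for every coset $A\in\mathcal S$.*

*Proof.* Take $\varphi$ from (3.5). If $A\in\mathcal S$ is a coset, so are all its fibers, and hence $\varphi(A)=\Phi(A)$. By (3.6), $\varphi$ is open. Its inverse is the map obtained from $\Phi^{-1}$, so it is open too. Uniqueness follows from (3.6), because points are closed. $\square$

The proof is an explicit reconstruction. An element of $G$ is a maximal directed family of cosets in $\mathcal P$, and $\mathcal P$ is obtained from $\mathcal S$ through (3.3) and (3.4.1). When $\mathcal S$ is an inverse semigroup of slices, the members of $\mathcal P$ are singletons. Equality of nonempty fibers is then equality of germs, and we arrive at the groupoid of germs of [4].

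## 4. Locally compact unit spaces

In this section and the next two, $G$ and $H$ are second countable, locally compact and Hausdorff, with open range maps, and
$$\Phi:\Omega(G)\to\Omega(H)$$
is a semigroup isomorphism. All spaces involved admit compatible metrics whose closed balls are compact. We fix such metrics. Since $d$ is open, whenever $x_n\to d(\gamma)$ there are $\gamma_n\to\gamma$ with $d(\gamma_n)=x_n$ for large $n$.

For nonempty sets $A_n$, we write $A_n\to\gamma$ if each neighborhood of $\gamma$ contains all but finitely many $A_n$. The following observation will be used repeatedly.

**4.1. Remark.** Let $\Theta$ take nonempty sets to nonempty sets, and fix $\gamma$. Suppose that, whenever $A_n\to\gamma$, every sequence of points $\eta_n\in\Theta(A_n)$ converges. Interleaving two such sequences shows that the limit $\eta$ is independent of all choices. Hence $\Theta(A_n)\to\eta$ whenever $A_n\to\gamma$.

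**4.2. Lemma.** $\Phi(G)=H$. *Consequently $\Phi$ preserves the conditions $r(A)=X$ and $d(A)=X$, which read $AG=G$ and $GA=G$.*

*Proof.* Call $T\in\Omega(G)$ *flat* if

(a) $TT=T$;

(b) $AT$ is idempotent for every $A\in\Omega(G)$;

(c) $T=BC$, with $B,C\in\Omega(G)$, implies $BT=T=TC$.

We shall show that the flat elements are the sets $OG$, with $O\subseteq X$ open and invariant. Then $G$ is the identity of the semigroup of flat elements, and the result follows. That each $OG$ is flat is immediate from $A\,OG=(r(A)\cap O)G$ and its mirror image.

Let $T$ be flat, and consider a product $t_0t\gamma t'$ with $t_0,t,t'\in T$ and $\gamma\in G$. If $d(\gamma)=r(t)$, put $a=\gamma$. Otherwise the orbit of $r(t)$ has at least two points, and we choose $a$ with $d(a)=r(t)$ and $r(a)\ne r(\gamma)$. In either case the open set
$$A=\{a'\in G:\ r(a')\neq r(a)\ \text{ or }\ t_0a^{-1}a'\in T\}$$
contains $a$ and $\gamma$. By (b) we may write $at\gamma t'=a't''$, with $a'\in A$ and $t''\in T$. Then
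$$t_0t\gamma t'=(t_0a^{-1}a')t''\in TT=T.$$
Together with (a), this gives $T=TGT=UGV$, where $U=r(T)$ and $V=d(T)$.

Suppose that $U$ is not invariant, and take $\gamma$ with $d(\gamma)\in U$ and $r(\gamma)\notin U$. Choose an open set $N\ni\gamma$ with $r(N)\cap d(N)=\emptyset$, and an open set $W\subseteq X$ with $d(\gamma)\in W\subseteq\overline W\subseteq d(N)$. Then $X\setminus\overline W$ meets every orbit. So $T=BC$, where
$$B=UG\cup GW,\qquad C=(X\setminus\overline W)GV.$$
But $BT$ contains an element with range $r(\gamma)\notin U$, contradicting (c). Hence $U$ is invariant, and likewise so is $V$. Thus $T=(U\cap V)G$. $\square$

**4.3. Proposition.** *There is a homeomorphism $h:X\to Y$ such that, for every $A\in\Omega(G)$,*
$$\overline{r(\Phi(A))}=h\big(\overline{r(A)}\big),\qquad \overline{d(\Phi(A))}=h\big(\overline{d(A)}\big).$$

*Proof.* Write $\operatorname{reg}U$ for the interior of $\overline U$. We have $r(A)\subseteq\overline{r(B)}$ if and only if $CA=\emptyset$ for every open $C$ with $CB=\emptyset$. So there is an isomorphism $\beta$ between the Boolean algebras of regular open subsets of $X$ and $Y$ such that
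$$\beta(\operatorname{reg}r(A))=\operatorname{reg}r(\Phi(A)).$$
Since $X\setminus\overline{d(A)}$ is the largest of the sets $\operatorname{reg}r(B)$ with $AB=\emptyset$, the same formula holds with $d$ in place of $r$.

Call a pair of open sets $(C_1,C_2)$ *covering* if, for open $A$ and $A'$, the equations $AC_1=A'C_1$ and $AC_2=A'C_2$ imply $AG=A'G$. For such a pair and any open $E$,
$$r(E)=r(EC_1)\cup r(EC_2).$$
Indeed, if some $x\in r(E)$ were in neither set on the right, then $A=E$ and $A'=(X\setminus\{x\})E$ would violate the definition.

We claim that regular open sets $U_1,U_2$ have disjoint closures if and only if there are a covering pair $(C_1,C_2)$ and an open set $E$ such that
$$r(E)=X\qquad\text{and}\qquad U_i\cap r(EC_i)=\emptyset\quad(i=1,2).$$
Given these, the open sets $r(EC_i)$ cover $X$, and $r(EC_i)$ misses $\overline{U_i}$. So the closures are disjoint. Conversely, take a continuous function $f:X\to[0,1]$ equal to $0$ on $U_1$ and to $1$ on $U_2$, and put
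$$E=\{\gamma:|f(r(\gamma))-f(d(\gamma))|<\tfrac14\},\qquad C_1=\{f>\tfrac13\}G,\qquad C_2=\{f<\tfrac23\}G.$$
The pair is covering because $C_1\cup C_2=G$, and the other conditions are clear. By the claim and (4.2), both $\beta$ and $\beta^{-1}$ preserve disjointness of closures.

Let $U_n\to x$ be regular open sets, and let $y_n\in\beta(U_n)$. If $(y_n)$ does not converge, it has two subsequences whose sets of terms have disjoint closures. Enclose these in regular open sets $V_1,V_2$ with disjoint closures. Each $\beta^{-1}(V_i)$ meets infinitely many $U_n$, so it has $x$ in its closure, a contradiction.

By (4.1) there is thus a point $h(x)$ with $\beta(U_n)\to h(x)$ whenever $U_n\to x$. The same construction for $\beta^{-1}$ gives the inverse of $h$. If $U$ is regular open and $x\in\overline U$, we may take $U_n\subseteq U$, so $h(x)\in\overline{\beta(U)}$. By symmetry $h(\overline U)=\overline{\beta(U)}$. Since the sets $\overline U$ form a base for the closed sets, $h$ is a homeomorphism with the required properties. $\square$

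In particular, if $A_n\to\gamma$, then $r(\Phi(A_n))\to h(r(\gamma))$ and $d(\Phi(A_n))\to h(d(\gamma))$.

## 5. Locally compact groups

In this section we assume that $G$ and $H$ are groups, and we use left invariant metrics on them instead of those fixed above. We write $B(a,\varepsilon)$ for open balls. For $A\subseteq G$ open and $F\subseteq G$ closed, put
$$\operatorname{Fit}(A,F)=\{g\in G:gA\subseteq F\}.$$
For $C$ open, put
$$\ell(C)=\sup\{\operatorname{diam}A:\ A\text{ open},\ AC\ne G\}.$$
These notions are related by
$$G\setminus AC=\operatorname{Fit}(A,F)^{-1}\quad\text{and}\quad\ell(C)\le\operatorname{diam}F,\qquad\text{when }C=G\setminus F^{-1}. \tag{5.1}$$

**5.2. Lemma.** *For every $\eta>0$ there is $\delta>0$ such that $\ell(C)\le\delta$ implies $\ell(\Phi(C))\le\eta$.*

*Proof.* Choose a nonempty open set $V\subseteq H$ of diameter at most $\eta$, and let $C'=H\setminus\overline V^{\,-1}$. By (5.1), $VC'\ne H$ and $\ell(C')\le\eta$. Let $\delta$ be the radius of some closed ball contained in $\Phi^{-1}(V)$.

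Suppose that $\ell(C)\le\delta$ and $\Phi(A)\Phi(C)\ne H$. Then $AC\neq G$, so $\operatorname{diam}A\le\delta$, and some left translate of $A$ lies in $\Phi^{-1}(V)$. Since $\Phi^{-1}(V)\Phi^{-1}(C')\ne G$, it follows that $A\,\Phi^{-1}(C')\ne G$. Hence $\Phi(A)C'\ne H$, and $\operatorname{diam}\Phi(A)\le\eta$. $\square$

Call a nonempty, relatively compact, open set $M$ *rigid* if $\operatorname{Fit}(M,\overline M)=\{1\}$. For any nonempty relatively compact open $M$, the set $\operatorname{Fit}(M,\overline M)$ is a compact semigroup, hence a group. Its elements therefore map $\overline M$ *onto* itself.

**5.3. Lemma.** *Suppose that $G$ is not discrete.*

(i) *Every nonempty open set contains the closure of a rigid set.*

(ii) *Every nonempty relatively compact open set $A$ contains a rigid set $A'$ with $\operatorname{Fit}(A',\overline A)=\operatorname{Fit}(A,\overline A)$.*

*Proof.* (i) Take $a$ in the given set, and points $g_n$ whose distances $\rho_n$ from $a$ satisfy $0<\rho_{n+1}<\rho_n/10$. If $\rho_1$ is small, then
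$$M=\bigcup_nB(g_n,\rho_{n+1}/10)$$
has compact closure inside the given set.

Any $q\in\overline M$ other than $a$ lies in the closure of one of these balls, say the $m$-th. Its distance to any point of $\overline M$ is then either at most $\rho_{m+1}/5$ or greater than $\rho_m/2$, so it is never $\rho_{m+1}$. Thus $a$ is the only point of $\overline M$ from which all the distances $\rho_n$ are attained within $\overline M$. A left translation preserving $\overline M$ is an isometry, so it fixes $a$ and is trivial.

(ii) Put $K=\operatorname{Fit}(A,\overline A)$ and fix $a\in A$. Choose rigid sets $M_n\to a$ with $\overline{M_n}\subseteq A$. We claim that $\operatorname{Fit}(A\setminus\overline{M_n},\overline A)=K$ for large $n$.

Otherwise, along a subsequence, there are $g_n\notin K$ with $g_n(A\setminus\overline{M_n})\subseteq\overline A$. Each point of $A\setminus\{a\}$ is sent into the compact set $\overline A$ by almost all $g_n$. So we may assume that $g_n\to g$, and then $g\in K$ because $a$ is not isolated. Hence $ga$ is an interior point of $\overline A$, and so $g_n\overline{M_n}\subseteq\overline A$ for large $n$. This gives $g_n\in K$, a contradiction.

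Fix $n$ so large that the claim holds and $A'=A\setminus\overline{M_n}$ is nonempty. An element of $\operatorname{Fit}(A',\overline{A'})$ lies in $K$, so it preserves both $\overline{A'}$ and $\overline A$. It therefore preserves $\overline A\setminus\overline{A'}$, which is the interior of $\overline{M_n}$. So it preserves $\overline{M_n}$, and is trivial. $\square$

Say that nonempty open sets $A$ and $A'$ are *$\delta$-linked* if
$$\operatorname{Fit}(A,F)=\operatorname{Fit}(A',F)\ne\emptyset$$
for some closed set $F$ of diameter at most $\delta$.

**5.4. Lemma.** *Suppose that $G$ is not discrete. For every $\delta>0$ there is $\varepsilon>0$ such that any two nonempty open sets $A_1,A_2\subseteq B(1,\varepsilon)$ are joined by a chain of five $\delta$-links.*

*Proof.* Choose $p\ne1$ at distance $\rho<\delta/3$ from $1$. Choose $\varepsilon<\rho/10$ with $B(1,\varepsilon)$ relatively compact. Let $A_i'\subseteq A_i$ be given by (5.3.ii). Let $M$ be rigid, with $\overline M\subseteq B(p,\varepsilon)$ and with diameter smaller than those of $A_1'$ and $A_2'$. Our chain is
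$$A_1,\quad A_1',\quad A_1'\cup M,\quad A_2'\cup M,\quad A_2',\quad A_2 .$$
The first and last links are given by $F=\overline{A_i}$.

For the others, notice that $\overline{A_1'\cup A_2'}$ has diameter at most $2\varepsilon$ and lies at distance greater than $8\varepsilon$ from $\overline M$. A left translate of $A_i'$ can neither meet both of these sets nor be contained in $\overline M$. So, for $F=\overline{A_i'\cup M}$, rigidity of $A_i'$ gives
$$\operatorname{Fit}(A_i',F)=\{1\}=\operatorname{Fit}(A_i'\cup M,F).$$

Finally let $F=\overline{A_1'\cup A_2'\cup M}$, and suppose that $g(A_i'\cup M)\subseteq F$. Then $gA_i'\subseteq\overline{A_1'\cup A_2'}$. Since $gM$ is at distance greater than $8\varepsilon$ from $gA_i'$, it lies in $\overline M$, and hence $g=1$. So $\operatorname{Fit}(A_i'\cup M,F)=\{1\}$ for $i=1,2$. All the sets $F$ used have diameter less than $\delta$. $\square$

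**5.5. Proposition.** *If $A_n\to1$, then $\Phi(A_n)\to1$.*

*Proof.* If $G$ is discrete, then eventually $A_n=\{1\}$, so $E=\Phi(A_n)$ is an identity for $\Omega(H)$. Thus $E\subseteq EV=V$ for every open neighborhood $V$ of $1$, and $E=\{1\}$.

Suppose that $G$ is not discrete. Given $\eta>0$, take $\delta$ from (5.2) and then $\varepsilon$ from (5.4). If $A$ and $A'$ are $\delta$-linked, then by (5.1) there is an open set $C$ with $\ell(C)\le\delta$ and $AC=A'C\ne G$. Therefore
$$\big(\Phi(A)\cup\Phi(A')\big)\Phi(C)=\Phi(A)\Phi(C)\ne H,$$
so $\Phi(A)\cup\Phi(A')$ has diameter at most $\eta$.

For large $n$, both $A_n$ and $A_nA_n$ lie in $B(1,\varepsilon)$. By (5.4), the set $\Phi(A_n)\cup\Phi(A_n)\Phi(A_n)$ then has diameter at most $5\eta$. For $b\in\Phi(A_n)$, left invariance gives
$$\operatorname{dist}(1,b)=\operatorname{dist}(b,b^2)\le5\eta.\qquad\square$$

## 6. Locally compact groupoids

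We return to the groupoids and metrics of Section 4. For a regular open set $U\subseteq X$ and $A,B\in\Omega(G)$, write $A\equiv_UB$ if $AC=BC$ for every open $C$ with $r(C)\subseteq U$. Then
$$AU=BU\ \Longrightarrow\ A\equiv_UB\ \Longrightarrow\ AU\subseteq\overline B .$$
To see the second implication, let $a\in AU$, and let $C$ run through small neighborhoods of $d(a)$ in $G$. Since $a\in AC=BC$, the set $B$ meets each $aC^{-1}$.

Fix a non-isolated point $x\in X$. Say that $A$ and $B$ can be *spliced* at $x$ if there are regular open sets $U,V\subseteq X$ and an open set $D\subseteq G$ such that
$$x\in\overline U\cap\overline V,\qquad d(D)=X,\qquad D\equiv_UA,\qquad D\equiv_VB .$$
Write $A\approx_xB$ if $EA$ and $EB$ can be spliced at $x$ for every open $E$ with $d(E)=X$. This relation is symmetric. By (4.2) and (4.3),
$$A\approx_xB\iff\Phi(A)\approx_{h(x)}\Phi(B).$$

**6.1. Lemma.** *Let $A,B\in\Omega(G)$.*

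(i) *If $\overline A\cap\overline B$ meets $G_x$, then $A\approx_xB$.*

(ii) *If $A\approx_xB$, then $\overline A$ meets $G_x$.*

(iii) *If $A\approx_xB$ and $A$ is relatively compact, then $\overline A\cap\overline B$ meets $G_x$.*

*Proof.* (i) Let $\gamma\in\overline A\cap\overline B\cap G_x$, and let $E$ be open with $d(E)=X$. Pick $e\in E$ with $d(e)=r(\gamma)$. Choose open sets $T\ni e\gamma$ and $N\ni\gamma$ with $TN^{-1}\subseteq E$. Writing $t=(ta^{-1})a$, we see that
$$T\,d(A\cap N)\subseteq EA,\qquad T\,d(B\cap N)\subseteq EB.$$

The open sets $d(A\cap N)$ and $d(B\cap N)$ have the non-isolated point $x$ in their closures. We may thus choose open sets $U_n\to x$ and $V_n\to x$ in $X$ whose closures are pairwise disjoint, miss $x$ and lie in $d(T)$, and such that $\overline{U_n}\subseteq d(A\cap N)$ and $\overline{V_n}\subseteq d(B\cap N)$. Put
$$U=\operatorname{reg}\bigcup_nU_n,\qquad V=\operatorname{reg}\bigcup_nV_n.$$
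Neither set contains $x$, so $U\subseteq\bigcup_n\overline{U_n}$ and $V\subseteq\bigcup_n\overline{V_n}$. The open set
$$D=T\cup EAU\cup EBV\cup G\big(X\setminus\overline{U\cup V}\big)$$
now satisfies $d(D)=X$, $DU=EAU$ and $DV=EBV$.

(ii) Let $E_k$ be the set of all $\gamma\in G$ at distance less than $1/k$ from both $r(\gamma)$ and $d(\gamma)$. It is open and contains $X$. Splice $E_kA$ and $E_kB$ by means of $U$, $V$ and $D$, and pick $z_k\in D\cap G_x$. Since $d$ is open and $x\in\overline U$, we have $z_k\in\overline{DU}\subseteq\overline{E_kA}$. Similarly $z_k\in\overline{E_kB}$.

A sequence in $E_k$ with convergent ranges is bounded, so it has a convergent subsequence. It follows that
$$z_k=w_ka_k=w_k'b_k,\qquad\text{with}\quad w_k,w_k'\in\overline{E_k},\quad a_k\in\overline A\cap G_x,\quad b_k\in\overline B\cap G_x.$$
In particular $\overline A$ meets $G_x$.

(iii) Passing to a subsequence, we may assume that $a_k\to a$. As $d(w_k)=r(a_k)$, we get $w_k\to r(a)$, and so $z_k\to a$. As $r(w_k')=r(z_k)$, we get $w_k'\to r(a)$, and so $b_k\to a$. $\square$

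**6.2. Proposition.** *For every $x\in X$, if $A_n\to x$, then $\Phi(A_n)\to h(x)$.*

*Proof.* Put $y=h(x)$. If $x$ is isolated, then $G[x,x]$ and $H[y,y]$ are open. By (4.3), $\Phi$ restricts to an isomorphism $\Omega(G[x,x])\to\Omega(H[y,y])$, and (5.5) applies.

Suppose now that $x$ is not isolated, and let $\eta_n\in\Phi(A_n)$. We shall prove that $(\eta_n)$ converges. We know that $r(\eta_n)\to y$ and $d(\eta_n)\to y$. The set $H^y\cup H_y$ is closed and nowhere dense. Moving $\eta_n$ within $\Phi(A_n)$ by less than $1/n$, we may therefore assume that $r(\eta_n)\ne y\ne d(\eta_n)$.

Assume by contradiction that $(\eta_n)$ does not converge. Passing to a subsequence, we may suppose that the points $d(\eta_n)$ are distinct, and that $(\eta_n)$ has either no cluster point or at least two.

Choose regular open neighborhoods $U_n$ of $h^{-1}(d(\eta_n))$, with pairwise disjoint closures missing $x$, such that $U_n\to x$. Put
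$$A=\bigcup_nA_nU_n .$$
After discarding finitely many terms, $A$ is relatively compact. Moreover,
$$a_k\in A\ \text{ and }\ d(a_k)\to x\quad\Longrightarrow\quad a_k\to x. \tag{6.2.1}$$
In particular $\overline A\cap G_x\subseteq\{x\}$. Since $A_n\equiv_{U_n}A$, we have $\Phi(A_n)\equiv_{h(U_n)}\Phi(A)$, and hence $\eta_n\in\overline{\Phi(A)}$.

*There is at most one cluster point.* Two distinct cluster points would lie in $\overline{\Phi(A)}\cap H_y$. Take relatively compact open neighborhoods $B_1,B_2$ of them with disjoint closures. By (6.1.i), $\Phi(A)\approx_yB_i$, so $A\approx_x\Phi^{-1}(B_i)$. By (6.1.iii), $x$ lies in the closure of each $\Phi^{-1}(B_i)$. Hence $\Phi^{-1}(B_1)\approx_x\Phi^{-1}(B_2)$, and so $B_1\approx_yB_2$. This contradicts (6.1.iii).

*There is at least one cluster point.* Choose open neighborhoods $B_n$ of $\eta_n^{-1}$, of diameter less than $1/n$, with $r(B_n)\subseteq h(U_n)$ and $y\notin\overline{d(B_n)}$. Put $B=\bigcup_nB_n$ and $A'=\Phi^{-1}(B)$. Since $B_n^{-1}$ meets $\Phi(A)$, the set $B\,\Phi(A)$ contains a unit from each $h(U_n)$. So $y$ lies in its closure.

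By (6.1.i) and (6.1.ii), the closure of an open set $C$ meets $G_x$ exactly when $C\approx_xC$. This property is therefore preserved by $\Phi$ and $\Phi^{-1}$. So some sequence $a_k'a_k$, with $a_k'\in A'$ and $a_k\in A$, converges to a point $z\in G_x$. By (6.2.1), $a_k\to x$, and hence $a_k'\to z$. Thus $\overline{A'}$ meets $G_x$, and consequently $\overline B$ contains some $b\in H_y$. As $b$ lies in no $\overline{B_n}$, it is a cluster point of $(\eta_n^{-1})$. So $b^{-1}$ is a cluster point of $(\eta_n)$.

This contradiction shows that $(\eta_n)$ converges. By (4.1) there is $\eta\in H[y,y]$ such that $\Phi(A_n)\to\eta$ whenever $A_n\to x$. If the $A_n$ are neighborhoods of $x$, then also $A_nA_n\to x$, so $\Phi(A_n)\Phi(A_n)\to\eta$. Hence $\eta^2=\eta$, and $\eta=y$. $\square$

We are ready for our second main result.

**6.3. Theorem.** *Let $G$ and $H$ be second countable, locally compact, Hausdorff groupoids with open range maps. For every semigroup isomorphism $\Phi:\Omega(G)\to\Omega(H)$ there is a unique isomorphism of topological groupoids $\varphi:G\to H$ such that*
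$$A_n\to\gamma\quad\Longrightarrow\quad\Phi(A_n)\to\varphi(\gamma).$$
*If $G^{(0)}$ has no isolated points, then moreover $\overline{\Phi(A)}=\varphi(\overline A)$ for every open set $A$.*

*Proof.* Let $A_n\to\gamma$ and $\eta_n\in\Phi(A_n)$, and let $N$ be a compact neighborhood of $h(d(\gamma))$ in $H$. By (6.2) and first countability, there is a neighborhood $W$ of $d(\gamma)$ in $G$ such that $\Phi(A)\subseteq N$ for every open $A\subseteq W$. Choose open sets $B_0\ni\gamma^{-1}$ and $N_0\ni\gamma$ with $B_0N_0\subseteq W$ and $\overline{r(N_0)}\subseteq d(B_0)$, and put
$$B=B_0\cup G\big(X\setminus\overline{r(N_0)}\big).$$
Then $d(B)=X$, and $BA_n=B_0A_n\subseteq W$ for large $n$. Hence $d(\Phi(B))=Y$, and $\Phi(B)\Phi(A_n)\subseteq N$ for large $n$.

Pick $b\in\Phi(B)$ with $d(b)=h(r(\gamma))$. Since $r(\eta_n)\to d(b)$, there are $b_n\to b$ with $d(b_n)=r(\eta_n)$ for large $n$. Eventually $b_n\in\Phi(B)$, and so $b_n\eta_n\in N$. Thus every subsequence of $(\eta_n)$ has a cluster point, and all cluster points lie in $b^{-1}N$. Any two of them, say $\eta$ and $\eta'$, satisfy $\eta^{-1}\eta'\in N^{-1}N$. As $N$ is arbitrary, $\eta=\eta'$. So $(\eta_n)$ converges, and (4.1) defines $\varphi(\gamma)$.

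If $\gamma_n\to\gamma$, choose open neighborhoods $A_n$ of $\gamma_n$ so small that $A_n\to\gamma$ and $\Phi(A_n)$ lies within $1/n$ of $\varphi(\gamma_n)$. It follows that $\varphi(\gamma_n)\to\varphi(\gamma)$, so $\varphi$ is continuous.

If $\gamma$ and $\delta$ are composable, take open neighborhoods $A_n\to\gamma$ and $B_n\to\delta$. Then $A_nB_n\to\gamma\delta$, so the nonempty sets $\Phi(A_n)\Phi(B_n)$ converge to $\varphi(\gamma\delta)$. Hence $\varphi(\gamma)\varphi(\delta)$ is defined and equals $\varphi(\gamma\delta)$. The map obtained from $\Phi^{-1}$ is a continuous inverse for $\varphi$, and uniqueness is clear.

Finally, suppose that $\gamma\in\overline A$ and that $x=d(\gamma)$ is not isolated. Take open neighborhoods $B_n\to\gamma$. Then $B_n\approx_xA$, so $\Phi(B_n)\approx_{h(x)}\Phi(A)$. For large $n$ the set $\Phi(B_n)$ is relatively compact, so its closure meets $\overline{\Phi(A)}$ by (6.1.iii). Thus $\varphi(\gamma)\in\overline{\Phi(A)}$, and the last assertion follows by symmetry. $\square$

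**6.4. Corollary.** *Two second countable locally compact groups are isomorphic as topological groups if and only if their semigroups of open subsets are isomorphic.*

## 7. Examples

We close by showing that several features of our statements cannot be dropped.

**7.1. Example.** *The isomorphism $\varphi$ need not induce $\Phi$ on every set.* Let $G=\mathbb Z/3$. Let $\Phi$ translate each two-element subset by $1$ and fix all other subsets. Since the sum of any two two-element subsets is $G$, this is an automorphism of $\Omega(G)$. It fixes the singletons, so $\varphi$ is the identity, and yet $\Phi$ does not preserve inclusion. Automorphisms of power semigroups of cyclic groups were studied in [2].

**7.2. Example.** *In (3.7) the basic sets must be compact, and in (6.3) one cannot replace $\Omega(G)$ by an arbitrary basis closed under products.* Consider the bounded open intervals of $\mathbb R$ and the open discs of $\mathbb R^2$, each family together with $\emptyset$. Centers and radii add under sums of sets. So the nonempty members form the semigroups $\mathbb R\times(0,\infty)$ and $\mathbb R^2\times(0,\infty)$. These are isomorphic, because $\mathbb R\cong\mathbb R^2$ as abstract groups.

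**7.3. Example.** *An ample basis must contain $\emptyset$.* Let $G=(\mathbb Z/2)^2$, let $\chi_1,\chi_2,\chi_3$ be its nonzero homomorphisms to $\mathbb Z/2$, and let $\mathcal S$ consist of its eleven nonempty cosets. Let $H$ be the group bundle $\{1,2,3\}\times\mathbb Z/2$. The rules
$$\{g\}\mapsto\{(i,\chi_i(g)):i=1,2,3\},\qquad g+\ker\chi_i\mapsto\{(i,\chi_i(g))\},\qquad G\mapsto\emptyset$$
give an isomorphism from $\mathcal S$ onto an ample basis for $H$, although $G\not\cong H$.

**7.4. Example.** *In (3.7) the unit spaces must be Hausdorff.* Regard spaces as groupoids consisting only of units. The sets $\emptyset,\{a\},\{b\},\{a,b,c\}$ form a basis of compact open sets for a $T_0$ topology on three points. As a semigroup, this basis is isomorphic to the topology of the discrete two-point space.
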